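\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\title[A short proof of Amiot's theorem]{A short proof of Amiot's theorem on generalized cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\RHom}{R\!\operatorname{\mathsf{Hom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Tor}{\operatorname{\mathsf{Tor}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\lten}{\otimes^{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}

\newtheorem{thma}{Theorem}[section]
\newtheorem{lema}[thma]{Lemma}
\newtheorem{prop}[thma]{Proposition}
\newtheorem{cora}[thma]{Corollary}

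\begin{document}

\begin{abstract}
Let $A$ be a homologically smooth, bimodule $3$-Calabi-Yau dg algebra whose homology vanishes in positive degrees and is finite-dimensional in degree zero. Amiot proved that $\per A/\Dd^bA$ is $\Hom$-finite and $2$-Calabi-Yau, and that $A$ becomes a cluster-tilting object with endomorphism algebra $H^0A$. We give a short proof of this theorem. All the statements about morphism spaces are read off from one exact sequence. The cluster-tilting property is obtained by choosing, for each object, a representative which minimizes a certain integer. We deduce the corresponding results for Jacobi-finite quivers with potential and for algebras of global dimension $\leq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The additive categorification of cluster algebras, which began with the cluster categories of acyclic quivers \cite{BMRRT}, relies on $\Hom$-finite $2$-Calabi-Yau ($2$-CY) triangulated categories with a cluster-tilting object. A large supply of such categories comes from a theorem of Amiot \cite[Theorem 2.1]{Ami}. It states that the quotient $\Cc=\per A/\Dd^bA$ is of this kind for a suitable $3$-CY dg algebra $A$. It applies to Jacobi-finite quivers with potential and to algebras of global dimension $\leq 2$.

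The original proof, extended to higher dimensions by Guo \cite{Guo1}, has two substantial parts. In the first, a bilinear form is constructed on fractions and shown to be non-degenerate by means of local covers and envelopes. In the second, a fundamental domain $\Ff\subset\per A$ is shown to be equivalent to $\Cc$; the hard point is that truncation gives an equivalence $\Ff\to\Ff[1]$. Iyama and Yang simplified the second part by constructing a second $t$-structure, adjacent to the co-$t$-structure of a silting subcategory \cite{IY1}, and later by a general theorem on torsion pairs \cite{IY2}. Tomonaga \cite{Tom} obtains the fundamental domain, in greater generality, from the duality between left and right dg modules. Fedele \cite{Fed} gave another proof of the theorem, based on a description of morphisms by limits and colimits and on a `gap theorem' for the splitting of truncation triangles.

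In this article we prove the theorem using only the standard truncation of dg modules. We need no form on fractions, no second $t$-structure or co-$t$-structure, no dg modules over $A^{op}$ and no gap theorem. The proof has two steps.

First, for \emph{all} perfect dg modules $X$ and $Y$, truncating $X$ yields an exact sequence
$$D\Hom_\Dd(Y,X[3])\to\Hom_\Dd(X,Y)\to\Hom_\Cc(X,Y)\to D\Hom_\Dd(Y,X[2])\to\Hom_\Dd(X,Y[1])$$
(Proposition \ref{sequence}). It shows at once that $\Cc$ is $\Hom$-finite and that $A$ is rigid in $\Cc$ with endomorphism algebra $H^0A$. Replacing $Y$ by a low truncation kills the second and the last term, and this gives the $2$-CY property (Theorem \ref{serre}).

Second, among the representatives $X$ of an object of $\Cc$ which have no homology in positive degrees, we choose one for which
$$\ell(X)=\sum_{i\geq 2}\dim\Hom_\Dd(X,A[i])$$
is minimal. This $X$ is the cone of a morphism in $\add A$, for otherwise the cone of a morphism from a shifted simple module to $X$ would have smaller $\ell$ (Lemma \ref{descent}). It follows that $A$ is cluster-tilting (Theorem \ref{main}). The fundamental domain is now a by-product (Corollary \ref{domain}).

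Several ingredients are known, and we reprove them to keep the argument complete. Lemma \ref{keller} is due to Keller \cite{Kel3}. Lemmas \ref{finite} and \ref{colimit} are in \cite[Section 2.1]{Ami}; that the first does not need the CY property was observed by Kalck and Yang \cite[Section 2]{KY}. For objects of the fundamental domain, exact sequences like the one above appear in \cite[Proposition 2.12]{Ami} and \cite[Section 8]{Guo2}. The idea of obtaining Serre duality from limits and colimits of truncations is in \cite{Fed}, and that of extending a perfect dg module by a finite-dimensional one is in \cite[Lemma 2.11]{Ami}. Our contribution is the descent on $\ell$, which we have not seen elsewhere, and the use of the exact sequence as the starting point of the proof.

\subsection*{Plan of the paper}
Section 1 contains the exact sequence and the $2$-CY property. In Section 2 we carry out the descent and finish the proof of the theorem. Sections 3 and 4 derive the two applications made in \cite{Ami}, to quivers with potential and to algebras of global dimension $\leq 2$. Our treatment of the latter does not use derived preprojective algebras.

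\subsection*{Notations}
We work over an arbitrary field $k$ and write $D=\Hom_k(?,k)$. Modules are right modules unless otherwise stated. For a dg algebra $A$, we write $\Dd A$ for the derived category, $\per A$ for the thick subcategory $\thick(A)$ generated by $A$, and $\Dd^bA$ for the subcategory of objects with finite-dimensional total homology. The summands of finite direct sums of copies of an object $T$ form the subcategory $\add T$. A $\Hom$-finite triangulated category is \emph{$2$-CY} if there is a bifunctorial isomorphism $\Hom(X,Y)\simeq D\Hom(Y,X[2])$. An object $T$ of such a category is \emph{cluster-tilting} if $\add T=\{X\mid \Hom(T,X[1])=0\}$. By \emph{d\'evissage} we mean extending a property from an object to the thick subcategory it generates.

\section{Serre duality in the quotient category}

\subsection{The setting}

In Sections 1 and 2, $A$ is a dg $k$-algebra, $\Dd=\Dd A$, and we make two assumptions.
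\begin{itemize}
\item[(A1)] We have $H^pA=0$ for $p>0$, and $H^0A$ is finite-dimensional.
\item[(A2)] We have $\Dd^bA\subset\per A$, and there is an isomorphism
$$\Hom_\Dd(N,X)\xrightarrow{\ \sim\ }D\Hom_\Dd(X,N[3]),\qquad f\mapsto\langle f,?\rangle,$$
functorial in $N\in\Dd^bA$ and in $X\in\per A$.
\end{itemize}
Let $\pi:\per A\to\Cc=\per A/\Dd^bA$ be the quotient functor. We omit $\pi$ inside $\Hom_\Cc$. Note that $\Hom_\Dd(X,N)$ is finite-dimensional for $X\in\per A$ and $N\in\Dd^bA$, by d\'evissage on $X$.

The hypotheses of \cite{Ami} are (A1) and those of the next lemma, where $A^e=A^{op}\otimes A$.

\begin{lema}[{Keller \cite[Lemma 4.1]{Kel3}}]\label{keller}
Suppose that $A$ is homologically smooth, i.e.\ $A\in\per A^e$, and bimodule $3$-CY, i.e.\ $\RHom_{A^e}(A,A^e)\simeq A[-3]$ in $\Dd A^e$. Then \textup{(A2)} holds.
\end{lema}

\begin{proof}
Let $N\in\Dd^bA$. The functor $N\lten_A?$ sends $A^e$ to the perfect dg module $N\otimes_kA$, so it sends the perfect bimodule $A$ to a perfect dg module. Thus $N\in\per A$. Moreover we have functorial isomorphisms
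$$\RHom_A(N,X)\simeq\RHom_{A^e}(A,X\otimes_kDN)\simeq(X\otimes_kDN)\lten_{A^e}A[-3]\simeq X\lten_ADN[-3].$$
The $k$-dual of the last complex is $\RHom_A(X,N[3])$, whose homology is finite-dimensional for $X\in\per A$. Taking $H^0$ gives (A2).
\end{proof}

\subsection{Truncations of perfect dg modules}

By (A1) we may replace $A$ by its quasi-isomorphic dg subalgebra $\tau_{\leq0}A$. The usual truncations of a dg module $X$ are then dg modules, and they form triangles
$$\tau_{\leq n}X\longrightarrow X\longrightarrow\tau_{>n}X\longrightarrow(\tau_{\leq n}X)[1],$$
functorial in $X$ and compatible as $n$ varies. This is the standard $t$-structure on $\Dd$, and its heart is the category of $H^0A$-modules. We denote by $\Dd_{\leq n}$ the subcategory of objects with homology in degrees $\leq n$, and we put $\Pp_{\leq n}=\Dd_{\leq n}\cap\per A$.

\begin{lema}\label{finite}
Let $X$ be in $\per A$.
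\begin{itemize}
\item[(a)] We have $X\in\Dd_{\leq p}$ for $p\gg0$, and $\Hom_\Dd(X,\Dd_{\leq n})=0$ for $n\ll0$.
\item[(b)] For each $n$, we have $\tau_{>n}X\in\Dd^bA$ and $\tau_{\leq n}X\in\per A$.
\item[(c)] The space $\Hom_\Dd(Y,X)$ is finite-dimensional for each $Y\in\per A$.
\item[(d)] If $X\in\Pp_{\leq0}$, there is a morphism $A^{\oplus m}\to X$ whose cone is in $\Pp_{\leq-1}$.
\end{itemize}
\end{lema}

\begin{proof}
Part (a) follows by d\'evissage. If $X\in\Pp_{\leq p}$, then
$$DH^pX\simeq\Hom_{H^0A}(H^pX,DH^0A)\simeq\Hom_\Dd(X,(DH^0A)[-p])$$
is finite-dimensional, since $DH^0A\in\Dd^bA$. Hence $H^pX$ is perfect by (A2), and so is $\tau_{\leq p-1}X$. Descending induction on $p$ gives (b). In particular all the spaces $\Hom_\Dd(A,X[p])=H^pX$ are finite-dimensional, and (c) follows by d\'evissage on $Y$. For (d), take any morphism $A^{\oplus m}\to X$ which is surjective on $H^0$.
\end{proof}

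By (b), the morphism $\iota_n:\tau_{\leq n}X\to X$ becomes invertible in $\Cc$. All limits and colimits in this section are taken for $n\to-\infty$.

\begin{lema}\label{colimit}
For $X$ and $Y$ in $\per A$, the maps $f\mapsto\pi(f)\pi(\iota_n)^{-1}$ give a bifunctorial isomorphism
$$\varinjlim\Hom_\Dd(\tau_{\leq n}X,Y)\simeq\Hom_\Cc(X,Y).$$
\end{lema}

\begin{proof}
If $N\in\Dd^bA$, then $\Hom_\Dd(\tau_{\leq n}X,N)=0$ for $n\ll0$. So each morphism $X'\to X$ with cone in $\Dd^bA$ has some $\iota_n$ factoring through it, which gives surjectivity. A morphism $\tau_{\leq m}X\to Y$ which vanishes in $\Cc$ factors through some $N\in\Dd^bA$. Its restriction to $\tau_{\leq n}X$ is then zero for $n\ll0$, which gives injectivity.
\end{proof}

\subsection{The exact sequence}

\begin{prop}\label{sequence}
For $X$ and $Y$ in $\per A$, there is an exact sequence
$$D\Hom_\Dd(Y,X[3])\to\Hom_\Dd(X,Y)\xrightarrow{\pi}\Hom_\Cc(X,Y)\xrightarrow{\partial}D\Hom_\Dd(Y,X[2])\to\Hom_\Dd(X,Y[1]),$$
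functorial in $X$ and in $Y$.
\end{prop}

\begin{proof}
Put $N_n=\tau_{>n}X$. The truncation triangles give a direct system of exact sequences
$$\Hom_\Dd(N_n,Y)\to\Hom_\Dd(X,Y)\to\Hom_\Dd(\tau_{\leq n}X,Y)\to\Hom_\Dd(N_n[-1],Y)\to\Hom_\Dd(X[-1],Y).$$
Pass to the colimit. The middle term becomes $\Hom_\Cc(X,Y)$ by Lemma \ref{colimit}. For $j=0,1$, the assumption (A2) and the morphism $X\to N_n$ give maps
$$\Hom_\Dd(N_n[-j],Y)\xrightarrow{\ \sim\ }D\Hom_\Dd(Y,N_n[3-j])\longrightarrow D\Hom_\Dd(Y,X[3-j]),$$
compatible with $n$ and functorial in $X$ and $Y$. The second one is bijective for $n\ll0$, by Lemma \ref{finite} (a) applied to $Y$. This identifies the first and the fourth term of the colimit.
\end{proof}

\begin{thma}\label{serre}
The category $\Cc$ is $\Hom$-finite and $2$-CY.
\end{thma}

\begin{proof}
The two neighbours of $\Hom_\Cc(X,Y)$ in the exact sequence are finite-dimensional by Lemma \ref{finite} (c). Thus $\Cc$ is $\Hom$-finite. Now consider the maps
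$$\Hom_\Cc(X,Y)\xleftarrow{\ \sim\ }\Hom_\Cc(X,\tau_{\leq n}Y)\xrightarrow{\ \partial\ }D\Hom_\Dd(\tau_{\leq n}Y,X[2]),$$
which are compatible with $n$ since $\partial$ is functorial. For $n\ll0$ there are no non-zero morphisms in $\Dd$ from $X$ to $\tau_{\leq n}Y$ or to $(\tau_{\leq n}Y)[1]$, so $\partial$ is bijective. Using Lemma \ref{colimit} we obtain
$$\Hom_\Cc(X,Y)\simeq\varprojlim D\Hom_\Dd(\tau_{\leq n}Y,X[2])=D\varinjlim\Hom_\Dd(\tau_{\leq n}Y,X[2])\simeq D\Hom_\Cc(Y,X[2]).$$
This isomorphism is functorial for the morphisms of $\per A$. It is therefore functorial for their fractions, which are all the morphisms of $\Cc$.
\end{proof}

\section{The cluster-tilting object}

We can now prove the main result. By Lemma \ref{keller}, it contains \cite[Theorem 2.1]{Ami}.

\begin{thma}\label{main}
Let $A$ be a dg algebra satisfying \textup{(A1)} and \textup{(A2)}. Then $\Cc=\per A/\Dd^bA$ is $\Hom$-finite and $2$-CY, the object $\pi A$ is cluster-tilting, and $\pi$ induces an algebra isomorphism $H^0A\simeq\End_\Cc(\pi A)$.
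\end{thma}

\subsection{Minimal representatives}

For $X$ in $\per A$, the number
$$\ell(X)=\sum_{i\geq2}\dim\Hom_\Dd(X,A[i])$$
is finite by Lemma \ref{finite} (a) and (c).

\begin{lema}\label{descent}
Let $X\in\Pp_{\leq0}$, and suppose that $\Hom_\Dd(X,\Pp_{\leq-2})\neq0$. Then there is an object $X'\in\Pp_{\leq0}$ such that $\pi X'\simeq\pi X$ and $\ell(X')<\ell(X)$.
\end{lema}

\begin{proof}
By Lemma \ref{finite} (a), there is a largest integer $r$ for which there exists a non-zero morphism $X\to Z$ with $Z\in\Pp_{\leq-r}$. By hypothesis $r\geq2$.
\medskip

\textit{Step 1: There are a simple $H^0A$-module $S$ and morphisms $S[r-3]\xrightarrow{f}X\xrightarrow{h}A[r]$ with $hf\neq0$.}\smallskip\\
Since $r$ is maximal, our morphism $X\to Z$ does not factor through $\tau_{\leq-r-1}Z$. So its composition with $Z\to(H^{-r}Z)[r]$ is non-zero. As $H^{-r}Z$ has finite length, there is a non-zero morphism $g:X\to S[r]$ with $S$ simple. Choose a non-zero morphism $s:A[r]\to S[r]$. It is surjective on $H^{-r}$, so its cone lies in $\Pp_{\leq-r-1}$. Again by maximality, $g=sh$ for some $h:X\to A[r]$. By (A2) there is a morphism $f:S[r-3]\to X$ with $\langle f,g\rangle\neq0$. By functoriality $\langle hf,s\rangle=\langle f,sh\rangle\neq0$, and so $hf\neq0$.
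\medskip

\textit{Step 2: The cone $X'$ of $f$ has the required properties.}\smallskip\\
Put $N=S[r-3]$. The object $X'$ is an extension of $N[1]=S[r-2]$ by $X$. Hence $\pi X'\simeq\pi X$, and $X'\in\Pp_{\leq0}$ because $r\geq2$. By (A2), the left $H^0A$-module
$$\Hom_\Dd(N,A[i])\simeq D\Hom_\Dd(A[i],S[r])$$
is zero for $i\neq r$, and is the simple module $DS$ for $i=r$. The map $f^*$ below is $H^0A$-linear, and it is non-zero for $i=r$ by Step 1. So it is surjective for every $i$, and the long exact sequence breaks up into short exact sequences
$$0\to\Hom_\Dd(X',A[i])\to\Hom_\Dd(X,A[i])\xrightarrow{f^*}\Hom_\Dd(N,A[i])\to0.$$
Therefore $\ell(X')=\ell(X)-\dim S$.
\end{proof}

\begin{prop}\label{twoterm}
Each object of $\Cc$ is isomorphic to $\pi X$, where $X$ fits into a triangle $P_1\to P_0\to X\to P_1[1]$ of $\per A$ with $P_0$ and $P_1$ in $\add A$.
\end{prop}

\begin{proof}
Since $\pi\tau_{\leq0}Y\simeq\pi Y$, the given object has representatives in $\Pp_{\leq0}$. Let $X$ be one with $\ell(X)$ minimal. Then $\Hom_\Dd(X,\Pp_{\leq-2})=0$ by Lemma \ref{descent}. Lemma \ref{finite} (d) gives a triangle $P_1\to P_0\to X\to P_1[1]$ with $P_0$ free and $P_1\in\Pp_{\leq0}$. For $Z\in\Pp_{\leq-1}$, both ends of the exact sequence
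$$\Hom_\Dd(P_0,Z)\to\Hom_\Dd(P_1,Z)\to\Hom_\Dd(X,Z[1])$$
vanish, so $\Hom_\Dd(P_1,Z)=0$. Thus a morphism $A^{\oplus m}\to P_1$ with cone in $\Pp_{\leq-1}$ is a split epimorphism, and $P_1\in\add A$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The first assertion is Theorem \ref{serre}. Proposition \ref{sequence}, applied to the pairs $(A,A)$ and $(A,A[1])$, gives exact sequences
$$DH^3A\to H^0A\xrightarrow{\pi}\End_\Cc(\pi A)\to DH^2A\qquad\text{and}\qquad H^1A\to\Hom_\Cc(A,A[1])\to DH^1A.$$
By (A1), we get $H^0A\simeq\End_\Cc(\pi A)$, and $\Hom_\Cc(A,M[1])=0$ for all $M\in\add\pi A$.

Conversely, let $M$ be an object of $\Cc$ with $\Hom_\Cc(A,M[1])=0$. Then $\Hom_\Cc(M,A[1])=0$ by the $2$-CY property. So the triangle $\pi P_1\to\pi P_0\to M\to\pi P_1[1]$ given by Proposition \ref{twoterm} splits, and $M\in\add\pi A$.\qed
\medskip

Although we did not need it, we also recover the fundamental domain \cite[Proposition 2.9]{Ami}.

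\begin{cora}\label{domain}
Let $\Ff$ be the full subcategory of the objects $X\in\Pp_{\leq0}$ with $\Hom_\Dd(X,\Dd_{\leq-2})=0$. Then $\pi:\Ff\to\Cc$ is an equivalence, and $\Cc$ is a Krull-Schmidt category.
\end{cora}

\begin{proof}
The objects $X$ of Proposition \ref{twoterm} lie in $\Ff$, so the functor is essentially surjective. For $X,Y\in\Ff$ we have $\Hom_\Dd(Y,X[2])=\Hom_\Dd(Y,X[3])=0$, so it is fully faithful by Proposition \ref{sequence}. Finally $\Ff$ is $\Hom$-finite and closed under direct summands in $\Dd$, where idempotents split.
\end{proof}

\section{Application to quivers with potential}

Let $Q$ be a finite quiver and $W\in kQ/[kQ,kQ]$ a potential, with cyclic derivatives $\partial_aW$. To form the \emph{Ginzburg dg algebra} $\Gamma=\Gamma(Q,W)$ of \cite{Gin}, place the arrows $a$ of $Q$ in degree $0$, and add reverse arrows $a^*$ in degree $-1$ and a loop $t_i$ in degree $-2$ at each vertex. Then $\Gamma$ is the resulting path algebra, with $da=0$, $da^*=\partial_aW$ and $dt_i=e_i\sum_a[a,a^*]e_i$. The algebra $H^0\Gamma$ is the Jacobian algebra $J(Q,W)=kQ/\langle\partial_aW\rangle$.

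Keller \cite[Theorem 6.3]{Kel4} proved that $\Gamma$ is homologically smooth and bimodule $3$-CY. As $\Gamma$ lies in degrees $\leq0$, Lemma \ref{keller} and Theorem \ref{main} give the result of \cite[Section 3.3]{Ami}.

\begin{cora}
Suppose that $J(Q,W)$ is finite-dimensional. Then $\Cc_{(Q,W)}=\per\Gamma/\Dd^b\Gamma$ is $\Hom$-finite and $2$-CY, and $\pi\Gamma$ is a cluster-tilting object with endomorphism algebra $J(Q,W)$.
\end{cora}

\section{Application to algebras of global dimension 2}

\subsection{The category $\Cc_\Lambda$}

Let $\Lambda$ be a finite-dimensional algebra of global dimension $\leq2$. Let $\nu=?\lten_\Lambda D\Lambda$ be the Serre functor of $\Dd^b\Lambda$, and put
$$\Phi=\nu[-2]\qquad\text{and}\qquad G=\Tor_2^\Lambda(?,D\Lambda).$$
Let $B$ be the trivial extension $\Lambda\oplus D\Lambda[-3]$, with zero differential. We write $U_B$ for the restriction of $U\in\Dd\Lambda$ along the projection $B\to\Lambda$, and we abbreviate $\Hom_{\Dd\Lambda}$ and $\Hom_{\Dd B}$ to $\Hom_\Lambda$ and $\Hom_B$. The exact sequence of $\Lambda$-$B$-bimodules $0\to D\Lambda[-3]\to B\to\Lambda\to0$ gives triangles
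\begin{equation}\label{triangle}
U\lten_\Lambda B\longrightarrow U_B\xrightarrow{\ \delta\ }(\Phi U)_B\longrightarrow(U\lten_\Lambda B)[1].
\end{equation}
Taking $U=\Lambda$, we see that $\per B\subset\thick(\Lambda_B)$. The cluster category of $\Lambda$ is
$$\Cc_\Lambda=\thick(\Lambda_B)/\per B.$$
Since $DB\simeq B[3]$ as dg bimodules, there is a bifunctorial isomorphism of finite-dimensional spaces
\begin{equation}\label{dualityB}
\Hom_B(N,X)\simeq D\Hom_B(X,N[3]),\qquad N\in\per B,\quad X\in\thick(\Lambda_B).
\end{equation}
We shall deduce from Theorem \ref{main} the following statement, which is \cite[Theorem 4.10]{Ami}.

\begin{thma}\label{gldim}
If the functor $G$ is nilpotent, then $\Cc_\Lambda$ is $\Hom$-finite and $2$-CY, and the image of $\Lambda_B$ is a cluster-tilting object.
\end{thma}

The hypothesis holds as soon as $\Cc_\Lambda$ is $\Hom$-finite, as we explain after the next lemma.

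\begin{lema}\label{tor}
For $n\geq0$, the space $D\Hom_\Lambda(\Phi^n\Lambda,\Lambda[j])$ vanishes if $j>0$, and is isomorphic to $G^n(D\Lambda)$ if $j=0$.
\end{lema}

\begin{proof}
By Serre duality this space is $H^{-j}(\Phi^nD\Lambda)$. Since $\Lambda$ has global dimension $\leq2$, the functor $\Phi$ preserves the complexes $U$ with homology in degrees $\geq0$, and $H^0\Phi U\simeq G(H^0U)$ for such $U$. The claim follows by induction on $n$.
\end{proof}

Keller \cite[Section 7]{Kel2} showed that the orbit category $\Dd^b\Lambda/\Phi$ embeds fully faithfully in $\Cc_\Lambda$. So if $\Cc_\Lambda$ is $\Hom$-finite, then $\bigoplus_n\Hom_\Lambda(\Phi^n\Lambda,\Lambda)$ is finite-dimensional, and $G^n(D\Lambda)=0$ for some $n$. As $G$ is left exact and $D\Lambda$ is a cogenerator, $G$ is then nilpotent.

\subsection{Reduction to Theorem \ref{main}}

Assume that $G$ is nilpotent. As in \cite{Ami}, we consider the dg algebra $E=\RHom_B(\Lambda_B,\Lambda_B)$. By \cite{Kel1}, the functor $F=\RHom_B(\Lambda_B,?)$ is a triangle equivalence from $\thick(\Lambda_B)$ to $\per E$, and it sends $\Lambda_B$ to $E$. We check (A1) and (A2) for $E$ directly. The first computation is a form of the one in \cite[Section 7]{Kel2}.

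\begin{lema}\label{EA1}
The dg algebra $E$ satisfies \textup{(A1)}.
\end{lema}

\begin{proof}
Apply $\Hom_B(?,V_B)$ to \eqref{triangle}. By adjunction, the first arrow induces the restriction map $\Hom_B(U_B,V_B)\to\Hom_\Lambda(U,V)$ along $\Lambda\subset B$. This map is surjective for all $V$, since $\Lambda\to B\to\Lambda$ is the identity. Fix $j\geq0$ and put $W_n=\Hom_B((\Phi^n\Lambda)_B,\Lambda_B[j])$, so that $W_0=H^jE$. We obtain short exact sequences
$$0\to W_{n+1}\xrightarrow{\delta^*}W_n\to\Hom_\Lambda(\Phi^n\Lambda,\Lambda[j])\to0.$$
The first arrow of \eqref{triangle} is a split epimorphism over $\Lambda$, so $\delta$ vanishes on homology. Hence the homotopy colimit of the $(\Phi^n\Lambda)_B$ is zero, and $\varprojlim W_n=0$ by the Milnor exact sequence. By Lemma \ref{tor}, the maps $\delta^*$ are bijective for $n\gg0$, and thus $W_n=0$ for $n\gg0$. Therefore
$$\dim H^jE=\sum_{n\geq0}\dim\Hom_\Lambda(\Phi^n\Lambda,\Lambda[j]).$$
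By the same lemma, this is zero for $j>0$ and finite for $j=0$.
\end{proof}

\begin{lema}\label{EA2}
The functor $F$ restricts to an equivalence from $\per B$ to $\Dd^bE$.
\end{lema}

\begin{proof}
The action on $H^0(\Lambda_B)$ defines a surjective algebra homomorphism $\rho:H^0E\to\End_\Lambda(\Lambda)=\Lambda$. If $\rho(u)=0$, then $1-u$ induces the identity on homology, and so is invertible. Thus the kernel of $\rho$ lies in the radical, and the simple $H^0E$-modules are the simple $\Lambda$-modules.

By \eqref{dualityB}, we have $H^jF(B[3])\simeq DH^{-j}(\Lambda_B)$ as $H^0E$-modules. So $F(B[3])$ is the injective $\Lambda$-module $D\Lambda$, viewed as an $H^0E$-module through $\rho$. Each simple $\Lambda$-module has a finite injective resolution. Hence $\thick(FB)$ contains all simple $H^0E$-modules, and these generate $\Dd^bE$. Since $FB\in\Dd^bE$, we get $\thick(FB)=\Dd^bE$.
\end{proof}

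\subsubsection*{Proof of Theorem \ref{gldim}}
The dg algebra $E$ satisfies (A1) by Lemma \ref{EA1}, and (A2) by Lemma \ref{EA2} and \eqref{dualityB}. The functor $F$ induces a triangle equivalence $\Cc_\Lambda\simeq\per E/\Dd^bE$ which sends $\Lambda_B$ to $E$. Theorem \ref{main} now gives the result.\qed

\end{document}
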